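\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}


\begin{document}

\title[The polar formula for the $p$-norm distance degree]{A short proof of the polar formula\\ for the $p$-norm distance degree}
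\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kubjas, Kuznetsova and Sodomaco expressed the $p$-norm distance degree of a projective variety $X$ through its polar classes, assuming that the $(p-1)$-conormal variety is irreducible and avoids the diagonal.
We obtain their formula from one substitution in the Hilbert series of the ordinary conormal variety, without assuming irreducibility.
The formula counts critical points with multiplicity.
These points are simple unless $p\ge 3$ and some variable is absent from the equations of $X$; in that case the original statement needs a correction factor, which we determine.
We also give a short proof that the optimization correspondence is equidimensional, with no use of radical parametrizations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Given a real variety $X^\R\subset\R^n$, a data point $u\in\R^n$ and an integer $p\ge 2$, consider the problem
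\begin{equation}\label{eq: problem}
\min_{x\in X^\R} d_u^p(x)\,,\qquad d_u^p(x)\coloneqq\sum_{i=1}^n(u_i-x_i)^p\,.
\end{equation}
For even $p$, its solutions are the points of $X^\R$ nearest to $u$ in the $p$-norm. To treat \eqref{eq: problem} algebraically, one replaces $X^\R$ by a complex variety $X\subset\C^n$. We write $y^s=(y_1^s,\ldots,y_n^s)$, and $\perp$ refers to the bilinear form $\sum_i x_iy_i$. A smooth point $x\in X_\sm$ is critical for $d_u^p$ when $(u-x)^{p-1}\perp T_xX$. The number of such points for general $u\in\C^n$ is the {\em $p$-norm distance degree} $\deg_p(X)$.

Suppose that $X$ is the cone over an irreducible proper subvariety of $\PP^{n-1}$, with polar classes $\delta_0(X),\ldots,\delta_{n-2}(X)$. Let $\N_X^{(p-1)}$ be the closure of the set of pairs $(x,y)$ with $x\in X_\sm$ and $y^{p-1}\perp T_xX$. The main theorem of Kubjas, Kuznetsova and Sodomaco \cite[Theorem 5.4]{KKS} states, after the change of index $k=n-2-j$, that
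\begin{equation}\label{eq: KKS}
\deg_p(X)=\sum_{k=0}^{n-2}(p-1)^{k+1}\delta_k(X)
\end{equation}
whenever $\N_X^{(p-1)}$ is irreducible and disjoint from the diagonal $\Delta\subset\PP^{n-1}\times\PP^{n-1}$.

In this paper we derive the formula from three observations. First, the critical points form a general fiber of the linear map $(x,y)\mapsto x+y$ on the affine cone $\N_X^{(p-1)}$. Second, the condition on the diagonal makes this map finite, so its degree can be read from the Hilbert series of the cone. Third, the coordinate ring of the cone arises from that of the ordinary conormal variety by adjoining $(p-1)$-th roots, so one Hilbert series determines the other. The weights in \eqref{eq: KKS} then come from the limit $(1-t^{p-1})/(1-t)\to p-1$ as $t\to1$. Irreducibility of $\N_X^{(p-1)}$ plays no role.

There is one degenerate situation in which \eqref{eq: KKS} has to be read with multiplicities.

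\begin{example}\label{ex: coordinate line}
Let $X=\mathbb{V}(x_1)\subset\C^3$. Then $\N_X^{(p-1)}=\mathbb{V}(x_1,y_2,y_3)$ is irreducible and avoids $\Delta$. Since $\delta_0(X)=0$ and $\delta_1(X)=1$, the right-hand side of \eqref{eq: KKS} is $(p-1)^2$. The critical equations are
\[
x_1=(u_2-x_2)^{p-1}=(u_3-x_3)^{p-1}=0\,.
\]
They have a single solution, of multiplicity $(p-1)^2$. Thus $\deg_p(X)=1$.
\end{example}

We call the variable $x_i$ {\em absent} if $X+\C e_i=X$, that is, if $X$ can be defined by equations not involving $x_i$. Let $r$ be the number of absent variables. Assuming only that $\N_X^{(p-1)}$ avoids $\Delta$, Theorem~\ref{thm: main} shows that the right-hand side of \eqref{eq: KKS} is the number of critical points counted with multiplicity, and that it equals $(p-1)^r\deg_p(X)$. So the theorem of \cite{KKS} always holds with multiplicities, and it holds for distinct points exactly when $r=0$ or $p=2$.

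The case $p=2$ of \eqref{eq: KKS} is due to Draisma, Horobe\c{t}, Ottaviani, Sturmfels and Thomas \cite[Theorem 5.4]{DHOST}. The only proof for arbitrary $p$ that we know of is the one in \cite{KKS}, which extends theirs. It finds the dimension of the optimization correspondence through radical parametrizations and passes to two projective versions of this correspondence. It then intersects with a determinantal variety, which calls for a transversality check, and multiplies cohomology classes on products of two and three projective spaces. None of these steps is needed here. We do keep two ideas from these papers: the decomposition $u=x+y$ from \cite[Section 5]{DHOST}, and the variety $\N_X^{(p-1)}$, together with its power map to the conormal variety, from \cite{KKS}.

Distance degrees for $p$-norms were considered earlier by Friedland and Stawiska \cite{FS}. Safey El Din and Spaenlehauer \cite{SS} bound the number of critical points of a polynomial by a similar weighted sum of polar degrees, again by means of a determinantal variety. For $p=2$, the difference between the two sides of \eqref{eq: KKS} when the diagonal is not avoided is studied in \cite{AH,MRW}. Our tool, the bigraded Hilbert function, goes back to van der Waerden \cite{vdW}.

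The paper is organized as follows. Section~\ref{sec: Hilbert} recalls two standard facts about Hilbert series. In Section~\ref{sec: correspondence} we reprove, under weaker assumptions, the other principal result of \cite{KKS}, namely that the optimization correspondence is equidimensional. Section~\ref{sec: polar} contains the proof of the polar formula, which is independent of Section~\ref{sec: correspondence}. It ends by showing that the condition on the diagonal is also necessary.

\section{Hilbert series}\label{sec: Hilbert}

Write $\C[u]=\C[u_1,\ldots,u_n]$, with all variables of degree one. The {\em rank} of a $\C[u]$-module $M$ is the dimension of $M\otimes_{\C[u]}\C(u)$ over $\C(u)$. If $M$ is finitely generated, then its rank is the dimension of its fiber at a general point of $\C^n$.

Let $V$ be a reduced, possibly reducible, affine variety of dimension at most $n$, and let $\pi\colon V\to\C^n$ be a morphism. For general $u$ we have
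\begin{equation}\label{eq: general fiber}
\#\pi^{-1}(u)=\sum_W\,[\C(W):\C(u)]=\rank\C[V]\,,
\end{equation}
where $W$ runs over the components of $V$ that dominate $\C^n$. This is \cite[Proposition 7.16]{Har} applied to each $W$, since a general fiber avoids the remaining components and the intersection of any two components.

For a graded module $M$ we put $H_M(t)\coloneqq\sum_d(\dim_\C M_d)\,t^d$.

\begin{lemma}\label{lem: rank}
A finitely generated graded $\C[u]$-module $M$ satisfies $\rank M=\lim_{t\to1}(1-t)^nH_M(t)$.
\end{lemma}

\begin{proof}
Both sides are additive in exact sequences. Both equal $1$ for a free module on one generator of degree $d$, whose series is $t^d/(1-t)^n$. Now take a finite graded free resolution of $M$.
\end{proof}

Next, let $Y\subset\PP_x^{n-1}\times\PP_z^{n-1}$ be any irreducible variety of dimension $n-2$. In terms of the two hyperplane classes, write
\[
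[Y]=\sum_{k=0}^{n-2}\delta_k\,t_x^{n-1-k}t_z^{k+1}\,.
\]
Let $R=\bigoplus R_{\mu,\nu}$ be the bihomogeneous coordinate ring of $Y$, and put $H_R(a,b)\coloneqq\sum(\dim_\C R_{\mu,\nu})\,a^\mu b^\nu$. Just like the degree of a projective variety, the numbers $\delta_k$ are leading coefficients of a Hilbert polynomial. Precisely, when $\mu$ and $\nu$ are both large, $\dim_\C R_{\mu,\nu}$ is a polynomial of the form
\begin{equation}\label{eq: Hilbert polynomial}
\sum_{k=0}^{n-2}\delta_k\,\frac{\mu^k}{k!}\,\frac{\nu^{n-2-k}}{(n-2-k)!}+\text{terms of lower total degree}\,;
\end{equation}
see \cite{vdW} or \cite[Definition 2.7 and Remark 2.8]{CCLMZ}. The following lemma translates this to series; compare \cite[Remark 2.9]{CCLMZ}. For $s=1$ it is the classical fact that the degree in the total grading is the sum of the bidegrees, see for instance \cite{KMV}.

\begin{lemma}\label{lem: bigraded}
For every integer $s\ge1$, we have $\lim_{t\to1}(1-t)^nH_R(t,t^s)=\sum_{k=0}^{n-2}s^{k+1-n}\delta_k$.
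\end{lemma}

\begin{proof}
A finite bigraded free resolution shows that $K(a,b)\coloneqq(1-a)^n(1-b)^nH_R(a,b)$ is a polynomial. For each $\nu$, the finitely generated $\C[x]$-module $\bigoplus_\mu R_{\mu,\nu}$ has rank zero, because $Y$ does not dominate $\PP_x^{n-1}$. Hence $K(1,b)=0$ by Lemma~\ref{lem: rank}, and likewise $K(a,1)=0$. Expanding $K$ at $(1,1)$ therefore gives a finite sum over integers
\[
H_R(a,b)=\sum_{i,j\le n-1}\frac{c_{ij}}{(1-a)^i(1-b)^j}\,,
\]
in which $i+j\ge n$ forces $i,j\ge1$. For large $\mu$ and $\nu$, the coefficient of $a^\mu b^\nu$ is $\sum_{i,j\ge1}c_{ij}\binom{\mu+i-1}{i-1}\binom{\nu+j-1}{j-1}$. By \eqref{eq: Hilbert polynomial}, we get $c_{ij}=0$ for $i+j>n$ and $c_{k+1,n-1-k}=\delta_k$. Finally, $(1-t)^{n-i}(1-t^s)^{-j}$ tends to $s^{-j}$ if $i+j=n$, and to $0$ if $i+j<n$.
\end{proof}

\section{The dimension of the optimization correspondence}\label{sec: correspondence}

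In this section $X\subset\C^n$ is any irreducible variety. Let $f_u(x)$ be holomorphic in $(x,u)$ on a domain of $\C^n\times\C^n$, and assume that
\begin{equation}\label{eq: assumption}
\varphi_i\coloneqq\frac{\partial f_u}{\partial x_i}\in\C(x,u_i)\setminus\C(x)\quad\text{for all } i\in\{1,\ldots,n\}\,.
\end{equation}
This is the first of the two conditions that define {\em gradient-solvable} functions in \cite[Definition 3.1]{KKS}. Let $D\subset\C^n\times\C^n$ be the set where the denominator of some $\varphi_i$ vanishes.

\begin{definition}[Definition 3.2 in \cite{KKS}]
The {\em optimization correspondence} $\F_X$ is the closure of
\[
\F_X^\circ\coloneqq\{(x,u)\in(X_\sm\times\C^n)\setminus D\mid(\varphi_1,\ldots,\varphi_n)(x,u)\perp T_xX\}\,.
\]
\end{definition}

As in \cite[Remark 3.11]{KKS}, this set is allowed to be empty. The next statement is \cite[Theorem 3.5]{KKS} without the assumptions of solvability by radicals and of compatibility. The proof adapts the classical argument that conormal varieties are Lagrangian \cite{Kle}; see \cite{AB} for the symplectic view of constrained optimization.

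\begin{theorem}\label{thm: equidimensional}
Under assumption \eqref{eq: assumption}, every irreducible component of $\F_X$ has dimension $n$.
\end{theorem}

\begin{proof}
Let $C$ be a component of $\F_X^\circ$. Locally, $\F_X^\circ$ is cut out of $X_\sm\times\C^n$ by $\dim X$ equations, one for each vector field in a frame of the tangent bundle of $X_\sm$. Hence $\dim C\ge n$.

The rational function $\psi_i\coloneqq\partial_{u_i}\varphi_i$ is nonzero and regular outside $D$. It depends only on $(x_i,u_i)$, because $\partial_{x_j}\psi_i=\partial_{u_i}\partial_{x_i}\varphi_j=0$ for $j\ne i$. By the definition of $\F_X^\circ$, the form $\sum_i\varphi_i\,dx_i$ restricts to zero on $C_\sm$. So does its differential, which by the symmetry $\partial_{x_j}\varphi_i=\partial_{x_i}\varphi_j$ equals
\[
\sum_{i=1}^n\psi_i(x_i,u_i)\,du_i\wedge dx_i\,.
\]
If $\psi_i$ vanishes identically on $C$, then $(x_i,u_i)$ maps $C$ into a plane curve, so $du_i\wedge dx_i$ restricts to zero on $C_\sm$. Replace every such coefficient $\psi_i$ by $1$. The resulting $2$-form still restricts to zero on $C_\sm$, and at a general point of $C$ it is nondegenerate on $\C^{2n}$. An isotropic subspace of such a form has dimension at most $n$, so $\dim C\le n$.
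\end{proof}

By \eqref{eq: general fiber}, the general fibers of $\F_X\to\C_u^n$ are therefore finite and all of the same size, which recovers \cite[Corollary 3.9]{KKS}. This size is the {\em algebraic degree} of $X$ with respect to $f_u$.

\begin{example}
Let $X=\mathbb{V}(x_1-x_2)\subset\C^2$ and $f_u=u_1x_1^2+u_2x_2^2$. The critical equation on $X$ is $(u_1+u_2)x_1=0$, so $\F_X$ is the union of the planes $X\times\mathbb{V}(u_1+u_2)$ and $\{0\}\times\C^2$. Both functions $\psi_i=2x_i$ vanish on the second plane. This is why some coefficients had to be replaced in the proof.
\end{example}

\section{\texorpdfstring{$p$}{p}-norm distance degrees in terms of Hilbert series}\label{sec: polar}

From now on, $X\subset\C^n$ is an irreducible affine cone with $0<\dim X<n$, and $s\coloneqq p-1\ge1$.

\begin{definition}[Definition 5.1 in \cite{KKS}]
We call
\[
\N_X^{(s)}\coloneqq\overline{\{(x,y)\in X_\sm\times\C^n\mid y^s\perp T_xX\}}\subset\C^n\times\C^n
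\]
the {\em $s$-conormal variety} of $X$. It is stable under scaling $x$ and $y$ separately, so it also defines a subvariety of $\PP^{n-1}\times\PP^{n-1}$.
\end{definition}

For the ordinary conormal variety $\N_X\coloneqq\N_X^{(1)}$ we use coordinates $(x,z)$. Its part over $X_\sm$ is the conormal bundle, which is dense in $\N_X$. Hence $R\coloneqq\C[\N_X]$ is a bigraded domain of dimension $n$. It is the bihomogeneous coordinate ring of a variety $Y$ as in Section~\ref{sec: Hilbert}, and the numbers $\delta_k$ attached to $Y$ are by definition the {\em polar classes} $\delta_k(X)$.

The conormal spaces are spanned by gradients of elements of $I(X)$. Thus $z_i=0$ in $R$ if and only if $\partial_{x_i}$ preserves $I(X)$, which by Taylor's formula means that $X+\C e_i=X$. So the number $r$ of absent variables is the number of coordinates $z_i$ that vanish in $R$.

\begin{proposition}\label{prop: ring}
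The variety $\N_X^{(s)}$ is the preimage of $\N_X$ under $\sigma(x,y)\coloneqq(x,y^s)$. Its coordinate ring $A$, graded by $\deg x_i=\deg y_i=1$, has Hilbert series
\[
H_A(t)=(1+t+\cdots+t^{s-1})^{n-r}\,H_R(t,t^s)\,.
\]
\end{proposition}

\begin{proof}
The map $\sigma$ is continuous and open in the classical topology, so taking preimages under $\sigma$ commutes with taking closures. Classical and Zariski closures of constructible sets agree, and the first claim follows.

Let $m=n-r$, and number the coordinates so that $z_1,\ldots,z_m$ are nonzero in $R$. On $\sigma^{-1}(\N_X)$ we have $y_{m+1}=\cdots=y_n=0$, so $A$ is the reduction of
\[
B\coloneqq R[y_1,\ldots,y_m]/\langle y_1^s-z_1,\ldots,y_m^s-z_m\rangle\,.
\]
This ring is a free $R$-module on the monomials $y_1^{k_1}\cdots y_m^{k_m}$ with $0\le k_i<s$. In particular it embeds in $B\otimes_RL$, where $L$ is an algebraically closed field containing $R$. Each of $z_1,\ldots,z_m$ has $s$ distinct $s$-th roots in $L$, so $B\otimes_RL$ is a product of copies of $L$. Hence $B$ is reduced and $A=B$. Since $R_{\mu,\nu}$ lies in degree $\mu+s\nu$, the monomial basis gives the stated series.
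\end{proof}

Consider the addition map
\[
\pi\colon\N_X^{(s)}\to\C^n\,,\quad\pi(x,y)\coloneqq x+y\,.
\]

\begin{proposition}\label{prop: fiber}
For general $u$, the map $x\mapsto(x,u-x)$ is a bijection from the critical points of $d_u^p$ on $X$ to $\pi^{-1}(u)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop: ring}, a point $x\in X_\sm$ is critical exactly when $(x,u-x)\in\N_X^{(s)}$. The part of $\N_X$ over $X_{\mathrm{sing}}$ has dimension less than $n$. The same holds for $\N_X^{(s)}$, since $\sigma$ has finite fibers. A general fiber of $\pi$ avoids this part.
\end{proof}

The {\em multiplicity} of a critical point is its multiplicity as a solution of the Lagrange equations on $X_\sm$, as in the critical ideal of \cite[Eq.~(4.2)]{KKS}. In other words, we substitute $z=(u-x)^s$ in the ideal of the conormal bundle.

\begin{theorem}\label{thm: main}
Assume that $\N_X^{(p-1)}$ is disjoint from the diagonal $\Delta\subset\PP^{n-1}\times\PP^{n-1}$, and let $r$ be the number of absent variables of $X$. Then
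\begin{equation}\label{eq: main}
(p-1)^r\deg_p(X)=\sum_{k=0}^{n-2}(p-1)^{k+1}\delta_k(X)\,.
\end{equation}
For general $u$, this is also the number of critical points of $d_u^p$ on $X$ counted with multiplicity.
\end{theorem}

\begin{proof}
Make $A$ a graded $\C[u]$-module by setting $u_i=x_i+y_i$. A nonzero point $(x,-x)$ of $\pi^{-1}(0)$ would define a point of $\Delta$. Hence $\pi^{-1}(0)=\{0\}$, and $A/\langle u_1,\ldots,u_n\rangle$ is finite-dimensional by the Nullstellensatz. By induction on the degree, homogeneous lifts of a homogeneous basis generate $A$ over $\C[u]$. Now Proposition~\ref{prop: fiber} with \eqref{eq: general fiber}, Lemma~\ref{lem: rank}, Proposition~\ref{prop: ring} and Lemma~\ref{lem: bigraded} give, in this order,
\begin{equation}\label{eq: chain}
\deg_p(X)=\rank A=\lim_{t\to1}(1-t)^nH_A(t)=s^{n-r}\lim_{t\to1}(1-t)^nH_R(t,t^s)=s^{-r}\sum_{k=0}^{n-2}s^{k+1}\delta_k(X)\,.
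\end{equation}

To count with multiplicity, replace $A$ by $\tilde A\coloneqq R[y_1,\ldots,y_n]/\langle y_1^s-z_1,\ldots,y_n^s-z_n\rangle$. This ring has the same points as $A$, so it is finite over $\C[u]$ for the same reason. The fiber of $\Spec\tilde A$ over $u$ is obtained by substituting $z=(u-x)^s$ in the ideal of $\N_X$, and for general $u$ it lies over $X_\sm$. The required number is therefore $\rank\tilde A$. The monomial basis of $\tilde A$ over $R$ gives $H_{\tilde A}(t)=(1+t+\cdots+t^{s-1})^nH_R(t,t^s)$, so the computation \eqref{eq: chain} applies without the factor $s^{-r}$.
\end{proof}

\begin{remark}\label{rem: smooth}
Suppose that $X$ is smooth away from the origin. Then $\N_X^{(s)}$ meets $\Delta$ exactly when $x^s\perp T_xX$ for some nonzero $x\in X$. Since $x\in T_xX$, this says that $x$ lies on $Q_p\coloneqq\mathbb{V}(\sum_ix_i^p)$ and that $T_xX\subset T_xQ_p$. Thus Theorem~\ref{thm: main} covers every smooth projective variety transversal to $Q_p$, which is the generality of the Chern class formula \cite[Theorem 5.6]{KKS}. Here it matters that irreducibility is not required. Already for a general hyperplane $X=w^\perp$, the variety $\N_X^{(s)}$ is the union of the $s^{n-1}$ linear spaces $X\times\C v$ with $v^s=w$.
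\end{remark}

\begin{example}
Let $X=\mathbb{V}(x_1^2+x_2^2-x_3^2)\subset\C^3$ and $p=4$. If $x\ne0$ and $x^3=\lambda(x_1,x_2,-x_3)$, then $\lambda\neq0$ and each of $x_1^2$, $x_2^2$, $-x_3^2$ is $0$ or $\lambda$, so $x\notin X$. By Remark~\ref{rem: smooth}, the diagonal is avoided. On a dense subset of $\N_X$ the vector $z$ is a multiple of $(x_1,x_2,-x_3)$. Hence $R_{\mu,\nu}\cong\C[X]_{\mu+\nu}$ has dimension $2\mu+2\nu+1$, and
\[
H_R(a,b)=\frac{2}{(1-a)^2(1-b)}+\frac{2}{(1-a)(1-b)^2}-\frac{3}{(1-a)(1-b)}\,.
\]
With $\tau=1+t+t^2$ we get $(1-t)^3H_A(t)=2\tau^2+2\tau-3(1-t)\tau^2$. Setting $t=1$ gives $\deg_4(X)=24$.
\end{example}

The same computation shows that the remaining hypothesis cannot be weakened.

\begin{proposition}
If $\N_X^{(p-1)}$ meets $\Delta$, then the left-hand side of \eqref{eq: main} is strictly smaller than the right-hand side.
\end{proposition}

\begin{proof}
Since $A$ is finite and free over the domain $R$, the cone $\N_X^{(s)}\subset\C^{2n}$ defines a variety $V\subset\PP^{2n-1}$ of pure dimension $n-1$. The last two equalities in \eqref{eq: chain} do not involve $\Delta$, and they give $\deg V=s^{-r}\sum_ks^{k+1}\delta_k(X)$. For general $u$, intersect $V$ with the linear space $\{x+y\in\C u\}$. By Proposition~\ref{prop: fiber}, the intersection is the disjoint union of $\deg_p(X)$ points and the closed set $V\cap\{x+y=0\}$, which is nonempty by assumption. By B\'ezout's inequality \cite[Example 8.4.2]{Ful}, a linear section of $V$ has at most $\deg V$ irreducible components. Hence $\deg_p(X)<\deg V$.
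\end{proof}

\end{document}
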